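# Discontinuities of the 3-d Random Field Ising Model at zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give rigorous results on the ground state of the Random Field Ising Model on the infinite cubic lattice, as a function of the coupling $J$. For the bimodal distribution $h_i=\pm1$, the magnetization and the $J$ derivative of the energy are discontinuous when $x=1/J$ is $6$ or any rational number in $(0,5]$. Any other discontinuity requires an infinite cluster. In a generic uniform field the magnetization jumps at a dense set of couplings. At weak disorder and zero uniform field it is a pure jump function with infinitely many steps, whereas for gaussian fields it is infinitely differentiable. We do not decide the order of the ferromagnetic to paramagnetic transition.

## 1. Introduction

The three dimensional Random Field Ising Model (RFIM) orders at weak disorder [1–3], but what is known about the dependence of its ground state on the coupling comes mostly from simulations. Anglès d'Auriac and Sourlas [4] concluded from exact ground states that the infinite volume magnetization has a single discontinuity in $J$, for both gaussian and bimodal fields. They found different finite size exponents for the two distributions. For bimodal fields they also saw jumps of the energy derivative at integer $x=1/J$. Later simulations favour a continuous transition with $\beta=0.017\pm0.005$ [5], and common exponents for several distributions [6], although the extrapolation of the magnetization is delicate [7].

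Singularities at rational $x$ have been studied on the chain [8] and on the square lattice [9]. The work closest to ours is that of Bastea and Duxbury [10]. They noted that a finite cluster can exchange bond energy for field energy only at rational $x$. They observed spikes of the entropy and of the magnetization numerically, with a dominant sequence $x=4+2/n$ in three dimensions. To our knowledge it was not known which rationals are singular, and no discontinuity had been proved in the ordered phase.

Here we find all the discontinuities that finite clusters produce, at every coupling. At weak disorder we prove that there are no others. The Hamiltonian is

$$H=-J\sum_{\langle i,j\rangle}\sigma_i\sigma_j-\sum_i(h_i+B)\sigma_i ,$$

where the $h_i$ are independent, either standard gaussian or $\pm1$ with equal probability. The uniform field $B$ is zero unless stated otherwise. Let $e(J,B)$ be the limit of $-L^{-3}\min H$ on the torus of side $L$. It is convex and non-random. The magnetization is the right derivative $M(J,B)=\partial_B^+e$, and $m(J)=M(J,0)$.

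We use some standard consequences of ferromagnetism. A ground state on $\mathbb Z^3$ is a configuration whose energy cannot be lowered by a finite change. Limits of ground states are ground states, also when the parameters vary. Let $\sigma^n$ be the largest minimizer in $\Lambda_n=[-n,n]^3$ with plus boundary conditions. It decreases with $n$ to the largest ground state $\sigma^+$. There is likewise a smallest one, $\sigma^-$. On any finite set, $\sigma^+$ is the largest minimizer given its own boundary values. The same is true of $\sigma^n$ inside $\Lambda_n$.

With a bar for the disorder average and $u$ a unit vector,

$$m(J)=\overline{\sigma^+_0},\qquad E_1(J):=3\,\overline{\sigma^+_0\sigma^+_u}\in[\partial_J^-e,\partial_J^+e].$$

Thus $E_1$ is the energy derivative of [4]. We call $J$ *collective* if, with positive probability, $\sigma^+$ and $\sigma^-$ differ on an infinite connected set. Let

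$$\mathcal S=\big(\mathbb Q\cap(0,5]\big)\cup\{6\}.$$

**Theorem 1** (bimodal fields, all couplings).

(a) If $1/J\in\mathcal S$, then $E_1(J+)>E_1(J-)$ and $m(J)>\limsup_{J'\uparrow J}m(J')$.

(b) If $1/J\notin\mathcal S$ and $J$ is not collective, then $E_1$ and $m$ are continuous at $J$. No $J<1/5$ is collective.

(c) For every $B\in(-1,1)$ outside a countable set, and every rational $r\in(0,4]$, the function $J\mapsto M(J,B)$ has distinct left and right limits at $J=(1-|B|)/r$.

**Theorem 2** (weak disorder). There is a $J_1$ such that the following holds on $(J_1,\infty)$.

(a) For gaussian fields, $m$ and $E_1$ are infinitely differentiable.

(b) For bimodal fields, $m$ and $E_1$ are pure jump functions, discontinuous exactly at the rationals. Moreover $m(J+)>m(J-)$ for an unbounded set of $J$.

A pure jump function here is a function $f$ of bounded variation such that $f(b)-f(a)=\sum_{a<J<b}[f(J+)-f(J-)]$ for all irrational $a<b$. The discontinuity of $m$ in Theorem 1(a) could be an isolated spike. Those in Theorem 1(c), and in the last sentence of Theorem 2(b), are true steps.

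## 2. Gaussian distribution of the random field

The two lemmas of this section cover both distributions, and we use them again in Section 3. The letters $c,C$ denote positive absolute constants.

### 2.1 Finite clusters

**Lemma 1.** Suppose that $J$ is not collective, and in the bimodal case that it is irrational. Then $m$ and $E_1$ are continuous at $J$.

*Proof.* Let $J_k\to J$. Every limit point of $\sigma^+(J_k)$ lies between $\sigma^-(J)$ and $\sigma^+(J)$. So $\sigma^+(J_k)$ converges to $\sigma^+(J)$ wherever those two agree.

The remaining sites form finite components. On such a component $K$, for large $k$, $\sigma^+(J_k)$ is the largest minimizer with the boundary values of $\sigma^+(J)$. Two different configurations on $K$ differ in energy by $2(Jb+s)$, where $b$ is an integer and $s$ is a nonempty signed sum of fields. For gaussian fields this is almost surely nonzero. For bimodal fields and irrational $J$ it vanishes only if $b=s=0$.

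In both cases the set of minimizers on $K$ does not change near $J$. Hence $\sigma^+(J_k)\to\sigma^+(J)$ pointwise, and dominated convergence applies. ∎

### 2.2 Minority clusters at weak disorder

The next lemma is the Peierls argument of Ding and Zhuang [3], with the dependence on the cluster size kept explicit.

It uses the coarse graining of Fisher, Fröhlich and Spencer [11] (see also [12]). Let $\mathcal A_N$ be the family of finite connected sets that contain the origin, have a connected complement, and have $N$ boundary bonds. For $A\in\mathcal A_N$, let $A_k$ be the union of the dyadic cubes of side $2^k$ that are at least half covered by $A$. Then

$$|A_k\,\triangle\,A_{k+1}|\le C2^kN,\qquad \#\{A_k:A\in\mathcal A_N\}\le \exp\big(C(k+1)4^{-k}N\big).\tag{1}$$

**Lemma 2.** There is a $J_1\ge1$ with the following property. For $J\ge J_1$ and $v\ge1$, the connected cluster $K$ of minus spins containing the origin, in any $\sigma^n$ or in $\sigma^+$, satisfies

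$$P(|K|\ge v)\le \exp(-cJ^2v^{1/6}).$$

*Proof.* The cluster in $\sigma^+$ is the increasing union of those in $\sigma^n$, so it suffices to treat $\sigma^n$. Let $G(h)=-\min H$ in $\Lambda_n$ with plus boundary conditions. Let $h^A$ be $h$ with its signs reversed on $A$, and set $X_A=G(h^A)-G(h)$.

Take for $A$ the set $K$ with its holes filled. If $|K|\ge v$, then $A\in\mathcal A_N$ for some $N\ge6v^{2/3}$. All boundary bonds of $A$ are broken. Reversing both the spins and the fields in $A$ therefore gives $X_A\ge2JN$.

For fixed sets $A,A'$, condition on the fields outside $A\triangle A'$. Then $X_A-X_{A'}$ has mean zero by symmetry, and it is 2-Lipschitz in each remaining field. Gaussian concentration, or McDiarmid's inequality in the bimodal case, gives

$$P(X_A-X_{A'}\ge t)\le\exp\big(-t^2/8|A\triangle A'|\big).$$

We have $A_0=A$. Since $|A|\le(N/6)^{3/2}$, the set $A_k$ is empty when $2^k>\sqrt N$. So $X_A\ge 2JN$ implies that, for some $k$ with $2^k\le\sqrt N$,

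$$X_{A_k}-X_{A_{k+1}}\ge(1-2^{-1/4})\,2^{-k/4}JN .$$

By (1), the probability that this happens at level $k$ for some $A\in\mathcal A_N$ is at most

$$\exp\big(C(k+1)4^{-k}N-cJ^2\,2^{-3k/2}N\big).$$

For large $J_1$ this is at most $\exp(-cJ^2N^{1/4})$, with a smaller $c$. Summing over $k$ and over $N\ge6v^{2/3}$ proves the lemma. ∎

Suppose that the minus cluster $K$ of a site in $\sigma^+$ lies inside $\Lambda_n$. Since $\sigma^n\ge\sigma^+$, both configurations are plus on the outer boundary of $K$. Both are then the largest minimizer on $K$, so they agree there. Consequently, for $J\ge J_1$, $n\ge1$ and $i\in\{0,u\}$,

$$P(\sigma^n_i\ne\sigma^+_i)\le\exp(-cJ^2n^{1/6}).\tag{2}$$

### 2.3 Magnetization and energy

Let $f_n(J)$ be either $\overline{\sigma^n_0}$ or $3\,\overline{\sigma^n_0\sigma^n_u}$. Its limit $f$ is $m$ or $E_1$, and

$$f=f_1+\sum_{n\ge1}(f_{n+1}-f_n).\tag{3}$$

The term $f_{n+1}-f_n$ is the average of a function $g_n$, with $|g_n|\le6$, of the $V=|\Lambda_{n+1}|$ variables $h_i/J$. By (2),

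$$P(g_n\neq0)\le4\exp(-cJ^2n^{1/6}).\tag{4}$$

For gaussian fields, $J$ enters this average only through the density $p_J$ of the variables $h_i/J$. The ratio $\partial_J^kp_J/p_J$ is $J^{-k}$ times a polynomial of degree at most $k$ in $V$ and $\sum h_i^2$. Its $L^2$ norm is therefore at most $C_kV^k$. The Schwarz inequality and (4) give

$$|\partial_J^k(f_{n+1}-f_n)|\le C_k'\,n^{3k}\exp(-cJ_1^2n^{1/6}/2).$$

So (3) can be differentiated term by term any number of times. This proves Theorem 2(a). Local expansions of this kind were used for smoothness in the Griffiths phase in [13].

## 3. Bimodal distribution of the random field

We construct, for each $r\in\mathcal S$, a finite field pattern containing a cluster that flips exactly at $x=r$, whatever happens outside the pattern. The clusters are built on the "most uniform" sequences familiar from one dimensional lattice gases [14].

### 3.1 Switching clusters

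**Lemma 3.** Suppose that $h_i+B$ is constant on a box with sides $a_1,a_2,a_3$, and that its modulus exceeds $2J\sum_j1/a_j$. Then in every ground state all the spins of the box follow their field.

*Proof.* Let $W$ be the set of spins in the box that oppose their field, and flip $W$. Consider a line through the box in direction $j$. The number of broken bonds on it increases by at most 2 if the whole segment belongs to $W$, and does not increase otherwise. So the exchange energy rises by at most $2J\sum_j2|W|/a_j$. If $W\ne\emptyset$, the field energy falls by more. ∎

We call such a box *frozen*. Let $T$ be a finite set whose outer neighbours all lie in frozen boxes. Start with all spins of $T$ plus, and turn a subset $W\subset T$ to minus. Let $b(W)$ be the resulting increase in the number of broken bonds, and put $h(W)=\sum_{i\in W}h_i$. The energy changes by $2[Jb(W)+h(W)+B|W|]$.

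**Proposition 4.** For every $r\in\mathcal S$ there is a field pattern on a finite box $\Lambda$, and a set $T\subset\Lambda$, such that at $J=1/r$, $B=0$:

1. every outer neighbour of $T$ lies in a frozen box inside $\Lambda$;
2. $\Phi(W):=b(W)+r\,h(W)\ge0$ for all $W\subset T$;
3. $\Phi(T)=0$ and $h(T)<0$.

For $r\le4$ all the fields in $T$ are $-1$.

*Proof.* We distinguish three ranges.

**i) $2<r\le4$.** Choose $q\ge1$ such that $rq/2$ is an integer. Set $S_0=0$ and, for $1\le k\le q$,

$$S_k=2\lceil rk/2\rceil-2,\qquad c_k=S_k-S_{k-1}\in\{2,4\}.$$

The numbers $D_k=rk-S_k$ satisfy

$$0\le D_k\le2,\qquad D_0=0,\qquad D_q=2.\tag{5}$$

Take $T=\{(k,0,0):1\le k\le q\}$ and $\Lambda=[0,q+1]\times[-N,N]^2$, with $2+4/N<r$. Put $h=-1$ on $T$, and on the half-plates $\{k\}\times[1,N]\times[-N,N]$ for which $c_k=2$. Put $h=+1$ on the rest of $\Lambda$.

Every outer neighbour of $T$ lies in a $1\times N\times N$ box of constant field. This box is frozen by Lemma 3.

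Site $k$ has four transverse neighbours. They are all plus if $c_k=4$, and exactly one is minus if $c_k=2$. So flipping site $k$ breaks a net number $c_k$ of transverse bonds. A maximal run $i<k\le j$ of $W$ also breaks two bonds along the chain. It therefore contributes to $\Phi(W)$ the amount

$$2+S_j-S_i-r(j-i)=2-(D_j-D_i).$$

By (5) this is nonnegative, and it vanishes for the whole chain.

**ii) $0<r\le2$.** Let $t=\lfloor2/r\rfloor+1$, so that $2<tr\le4$. Take the pattern of case i) for the value $tr$, and replace each site by a cube of side $t$. The enlarged plates are frozen, because $2/t+4/(tN)<r$. The set $T$ becomes a tube of size $tq\times t\times t$.

We count $b(W)$ line by line. A transverse line $\ell$ has $t$ sites in the tube. If both its ends touch plus spins, it contributes at least $2|W\cap\ell|/t$. If one end touches a minus spin, it contributes at least $0$. Both bounds are equalities for $W=T$. So the transverse bonds cost at least $c_k/t$ for each site of $W$ in the $k$-th cube.

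Let $D(\cdot)$ be the linear interpolation of the numbers $D_k$ for the value $tr$. A longitudinal run $(i,j]$ of $W$ then contributes at least

$$2-\big[D(j/t)-D(i/t)\big]\ge0 ,$$

with equality throughout when $W=T$.

**iii) $4<r\le5$, or $r=6$.** For $r=6$ take a single minus field surrounded by plus fields. Each of its six neighbours lies in a rod of size $1\times1\times2$ pointing away from it, which is frozen.

Otherwise let $\varepsilon=r-4\in(0,1]$, and choose $q\ge1$ such that $\varepsilon q/2$ is an integer. Set $Q_0=0$ and $Q_k=\lceil\varepsilon k/2\rceil-1$ for $1\le k\le q$. The numbers $D_k=\varepsilon k-2Q_k$ again satisfy (5).

Call $k$ *special* if $Q_k=Q_{k-1}+1$. Otherwise $Q_k=Q_{k-1}$, and we call $k$ *ordinary*. Since $\varepsilon\le1$, the values $1$ and $q$ are ordinary, and no two special values are adjacent.

The set $T$ consists of the spine $\{(k,0,0):1\le k\le q\}$ together with a tooth $\{(k,1,0),(k,2,0)\}$ at each special $k$. Choose $N$ with $4+2/N<r$, and take $\Lambda=[0,q+1]\times[-N-2,N+2]^2$. Put $h=-1$ on:

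- the ordinary sites of the spine;
- the teeth;
- for each special $k$, the three rods $\{k\}\times[-N,-1]\times\{0\}$, $\{k\}\times\{0\}\times[1,N]$ and $\{k\}\times\{0\}\times[-N,-1]$.

Put $h=+1$ everywhere else in $\Lambda$, including the special sites of the spine.

Every outer neighbour of $T$ lies in a $1\times1\times N$ rod of constant field, taken within its own plane of constant first coordinate. This rod is frozen. The only minus neighbours of $T$ are the three next to each special site.

Leave aside the bonds inside $T$ and the two bonds at the ends of the spine. A site of $W$ then contributes to $\Phi$ as follows.

| site | contribution |
|---|---|
| ordinary spine site | $4-r=-\varepsilon$ |
| special spine site | $-3+r=1+\varepsilon$ |
| inner tooth site | $4-r=-\varepsilon$ |
| outer tooth site | $5-r=1-\varepsilon$ |

Now include the two bonds of a tooth. List its four states as: no site in $W$, the inner site only, the outer site only, both sites.

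- If its spine site is not in $W$, the tooth contributes $0,\ 2-\varepsilon,\ 2-\varepsilon,\ 2-2\varepsilon$. All are nonnegative.
- If its spine site is in $W$, it contributes $1,\ 1-\varepsilon,\ 3-\varepsilon,\ 1-2\varepsilon$. The last is the smallest.

So a special site of $W$, with its tooth, contributes at least $2-\varepsilon$. A run $(i,j]$ of the spine contributes at least

$$2-\varepsilon(j-i)+2(Q_j-Q_i)=2-(D_j-D_i)\ge0 ,$$

with equality for $W=T$. Finally $h(T)=-q<0$. ∎

For example, $r=24/5$ gives one plus field attached to three dominoes of minus fields. This value is not of the form $4+2/n$.

### 3.2 Energy

Fix $r\in\mathcal S$ and its pattern. The inequality in Lemma 3 is strict, so the boxes stay frozen in a convex neighbourhood $U$ of $(J,B)=(1/r,0)$.

Tile a torus with copies of $\Lambda$, and let $N_L$ be the number of copies that carry the pattern. Then $N_L/L^3\to\rho=2^{-|\Lambda|}/|\Lambda|>0$. In $U$, each copy of $T$ sees only frozen spins and is optimized on its own. Hence

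$$-\min H=F_L(J,B)+N_L\,\psi(J,B),$$

where

$$\psi(J,B)=-2\min_{W\subset T}\big[Jb(W)+h(W)+B|W|\big].$$

Here $F_L$ is the maximum of $-H$ over the configurations that are plus on these copies of $T$ and take the frozen values around them. It is a maximum of affine functions, hence convex. Letting $L\to\infty$,

$$e=F+\rho\,\psi\quad\text{on }U,\qquad F\text{ convex}.\tag{6}$$

At $(1/r,0)$, both $W=\emptyset$ and $W=T$ attain the minimum in $\psi$. Therefore

$$E_1(J+)-E_1(J-)\ge2\rho\,b(T)=2\rho\, r\,|h(T)|>0\qquad\text{at }J=1/r .$$

The same argument applies at finite $L$. Every sample containing the pattern has a jump at exactly $J=1/r$, with no finite size shift.

### 3.3 Magnetization

By (6), $m=\partial_B^+F+\rho\,\partial_B^+\psi$ at $B=0$. The first term is upper semicontinuous in $J$, being an infimum of continuous difference quotients. In the second term, $\partial_B^+\psi$ is $-2$ times the smallest size of a minimizing set $W$.

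At $J=1/r$ the empty set is a minimizer, so $\partial_B^+\psi=0$. For $J<1/r$ it is not, because $Jb(T)+h(T)<0$. Hence $\partial_B^+\psi\le-2$ there, and

$$m(1/r)\ge\limsup_{J\uparrow1/r}m(J)+2\rho .$$

This completes the proof of Theorem 1(a).

For Theorem 1(c) we may assume $B\ge0$, by symmetry. Fix a rational $r\le4$ and consider the line of points

$$z_B=\big((1-B)/r,\;B\big),\qquad 0\le B<1 .$$

On this line the minus sites feel a field of modulus $rJ$, and the plus sites a field of modulus at least $rJ$. So the boxes remain frozen. Since $T$ contains only minus fields, flipping $W$ still costs $2J\Phi(W)$.

Thus (6) holds near every $z_B$, with $\emptyset$ and $T$ both minimizing at $z_B$. The subdifferential $\partial e(z_B)$ therefore contains two points that differ by $2\rho|T|\,(r,1)$.

The restriction of $e$ to the line is convex, so it is differentiable outside a countable set of $B$. At a point of differentiability, all elements of $\partial e(z_B)$ have the same component along the line. Then $\partial e(z_B)$ is a segment parallel to $(r,1)$.

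Let $(J,B)$ approach $z_B$ from the right or from the left, at fixed $B$. The subdifferential is closed and monotone. So every limit of subgradients lies in $\partial e(z_B)$ and respectively maximizes or minimizes the first coordinate there. These limits are the two endpoints of the segment. It follows that

$$M(J+,B)-M(J-,B)\ge2\rho|T|>0\qquad\text{at }J=(1-B)/r .$$

The union over $r$ of the exceptional sets is countable, which proves Theorem 1(c).

The same lines can be crossed at fixed $J$. For every $J\ge1/4$, the magnetization curve $B\mapsto M(J,B)$ therefore jumps in every subinterval of $(-1,1)$.

### 3.4 The remaining couplings

Lemma 1 gives the continuity in Theorem 1(b) for irrational $J$. It remains to treat $J<1/5$. The simple structure of the ground state in strong fields was noted in [15].

Let $|B|<1-5J$, and call a spin *reversed* if it opposes its field. In a ground state a reversed spin must agree with all six of its neighbours, since otherwise flipping it lowers the energy. Two reversed spins cannot be adjacent, since flipping both would change the energy by at most $2[10J-2(1-|B|)]<0$.

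So reversed spins occur only at *isolated* sites, meaning sites whose six neighbours all have the opposite field. Conversely, start from $\sigma=h$ and reverse any set of mutually non-adjacent isolated sites. Each such site $i$ lowers the energy by $2(6J-1-Bh_i)$. Hence

$$e(J,B)=1+g(6J-1,B),$$

where $g$ is positively homogeneous of degree one. Thus $E_1$ and $m$ are constant on $(0,1/6)$ and on $(1/6,1/5)$.

For $J<1/5$ the states $\sigma^\pm$ can differ only at isolated sites. Suppose that the origin belongs to an infinite connected set of isolated sites. Join two isolated sites when their lattice distance is at most 2, and take shortest paths in this graph. For every $n$ we obtain isolated sites $y_0=0,y_1,\dots,y_n$, with consecutive sites at distance at most 2 and all other pairs at distance at least 3.

There are at most $24^n$ such sequences. The set formed by $y_k$ and its six neighbours meets the earlier such sets in one or two sites. These fix the values required of at least five new fields. The probability is therefore at most $(24/32)^n$, which tends to zero. So no $J<1/5$ is collective, and Theorem 1 is proved.

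### 3.5 Weak disorder

We return to the expansion (3). In $\Lambda_{n+1}$ all energy differences have the form $2(Jb+s)$, with integers $|b|,|s|\le Cn^3$. Hence $f_{n+1}-f_n$ is a step function of $J$ with at most $Cn^6$ break points, all rational. By (4), its total variation on $(J_1,\infty)$ is at most

$$Cn^6\exp(-cJ_1^2n^{1/6}).$$

So (3) converges uniformly and in total variation. Its sum is a pure jump function, continuous at every irrational. By Theorem 1(a) it is discontinuous at every rational.

Lemma 2 gives $m(J)\to1$ as $J\to\infty$. On the other hand $m(J)<1$ for every $J$, because a cube of minus fields with side greater than $6J$ is frozen. For every irrational $a>J_1$ we therefore have

$$\sum_{J>a}\big[m(J+)-m(J-)\big]=1-m(a)>0 .$$

There is thus an upward step beyond every such $a$, which proves Theorem 2(b).

## 4. Conclusion and Discussion

For bimodal fields on the cubic lattice, the infinite volume magnetization is indeed discontinuous in $J$, as reported in [4]. The hypothesis of a single discontinuity is false, however. There are infinitely many true steps in the ordered phase, and at weak disorder the magnetization changes only by steps. The integer singularities of [4] and the sequence $4+2/n$ of [10] are part of the set $\mathcal S$, which is the complete list of singularities due to finite clusters. Since $\mathcal S$ is dense in $(0,5]$, every collective coupling is an accumulation point of discontinuities. The numerical estimate $x\simeq2.21$ of the transition [4] lies well inside this range.

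The regularity of the thermodynamic functions thus depends on the field distribution. In the same weak disorder phase they are smooth for gaussian fields and pure jump functions for bimodal fields. The criterion is the presence of an atom. For a symmetric distribution with an atom at $a>0$, our patterns have positive probability, and Theorem 1(a) holds whenever $a/J\in\mathcal S$. For a distribution without atoms, the proof of Lemma 1 excludes every discontinuity that is not collective.

Two questions raised in [4] remain open here.

a) We neither prove nor exclude a jump of the magnetization at the ferromagnetic to paramagnetic transition. For gaussian fields, Lemma 1 shows only that such a jump requires $\sigma^+$ and $\sigma^-$ to differ on an infinite cluster at the critical coupling itself.

b) We do not determine the finite size exponents of that transition. The discontinuities found here come from finite clusters, and are not evidence against the universality of critical exponents.
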